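\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand\thepart{\Roman{part}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
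\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Uniform stability segments in arbitrary dimension]{Uniform Stability Segments and\\ Gieseker Moduli Spaces in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb, Ross and Toma conjectured that any two bounded twisted multi-Gieseker stability parameters on a projective manifold can be joined by uniform stability segments, so that their moduli spaces are related by Thaddeus-flips through moduli spaces of sheaves. We prove that this holds in dimension at most three, and that it fails in every higher dimension, already for two ordinary polarisations and sheaves of rank two. For general polarisations it holds in all dimensions. We also determine exactly which polarisations are exceptional.
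\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $d\ge2$, and fix a topological type $\tau$ of torsion-free sheaves on $X$. When $X$ is a surface, Matsuki and Wentworth \cite{MW} proved that the Gieseker moduli spaces $\cM_{L'}$ and $\cM_{L''}$ of two polarisations are connected by finitely many diagrams
\begin{equation}\label{eq:flip}\tag{$\ast$}
\begin{gathered}
\xymatrix{\cM_{\sigma_-}\ar[rd]&&\cM_{\sigma_+}\ar[ld]\\&\cM_{\sigma_0}.&}
\end{gathered}
\end{equation}
All three spaces are moduli spaces of sheaves, and the arrows are induced by inclusions of the sets of semistable sheaves. The diagram is a \emph{Thaddeus-flip}, that is, it comes from a change of linearisation in Geometric Invariant Theory \cite{Tha,DH}. Greb, Ross and Toma \cite{GRT} extended this to two general polarisations on a threefold that are separated by a single wall of the first kind. They also made a conjecture that would give the result for all polarisations in all dimensions. In this paper we settle that conjecture.

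\subsection*{Uniform stability segments}
We use the terminology of \cite{GRT}. A \emph{stability parameter} $\sigma$ is a finite list of ample line bundles $L_j$, line bundles $B_j$ and real weights $\sigma_j\ge0$, not all zero. For a torsion-free sheaf $E\neq0$ put
\[
p^\sigma_E(k)=\frac1{\rk E}\sum\nolimits_j\sigma_j\,\chi(E\otimes L_j^k\otimes B_j).
\]
Then $E$ is \emph{$\sigma$-(semi)stable} if $p^\sigma_F(k)\,(\le)\,p^\sigma_E(k)$ for $k\gg0$ whenever $0\ne F\subsetneq E$. We identify a polarisation $L$ with the parameter $(L,\cO_X,1)$, which gives Gieseker-stability.

A \emph{stability segment} is a family $(\sigma(t))_{t\in[0,1]}$ with fixed $L_j,B_j$ and with weights that are affine-linear in $t$ and satisfy $\sum_j\sigma_j(t)L_j^d=1$. It is \emph{uniform} if, for every $E$, only the constant coefficient of $p_E^{\sigma(t)}$ depends on $t$. A parameter or a segment is \emph{bounded} if its semistable sheaves of type $\tau$ form a bounded family. Along a bounded uniform segment the moduli spaces $\cM_{\sigma(t)}$ change by flips \eqref{eq:flip}; see Theorem~\ref{thm:flips}. We write $\sigma\equiv\tilde\sigma$ if the two parameters have the same stable and the same semistable sheaves of type $\tau$.

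\begin{definition*}
Two parameters $\sigma',\sigma''$ are \emph{linked} (for $\tau$) if there are bounded uniform stability segments $\sigma^0(\cdot),\dots,\sigma^N(\cdot)$ with
\[
\sigma'\equiv\sigma^0(0),\qquad\sigma^i(1)\equiv\sigma^{i+1}(0)\quad(0\le i<N),\qquad\sigma^N(1)\equiv\sigma''.
\]
\end{definition*}

\begin{conjecture*}[Greb--Ross--Toma]
Any two bounded stability parameters are linked.
\end{conjecture*}

In \cite{GRT} the conjecture is worded with a single segment. In that form it fails on $\PP^1\times\PP^1$ (Example~\ref{ex:single}). What is constructed in \cite{GRT}, and what the application to moduli spaces requires, is a finite chain as above.

\subsection*{Results}
The conjecture is true on threefolds, with no condition on the parameters or on the walls between them.

\begin{theorem*}[Dimension at most three, Corollary~\ref{cor:three}]
If $d\le3$, then any two stability parameters $\sigma',\sigma''$ are linked, and $\cM_{\sigma'}$ and $\cM_{\sigma''}$ are related by finitely many Thaddeus-flips through moduli spaces $\cM_\sigma$ of bounded parameters.
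\end{theorem*}

In higher dimension the answer depends on the intersection ring of $X$. A \emph{semidefinite form} of degree $a$ is a function $f(H)=\eta\cdot H^a$ on $N^1(X)_\R$, with $\eta\in N^{d-a}(X)_\R$, that is non-negative on the ample cone and not identically zero. We call a polarisation \emph{extremal} if some semidefinite form vanishes at it.

\begin{theorem*}[Arbitrary dimension, Corollary~\ref{cor:general}]
Let $d$ be arbitrary. Suppose that each of the polarisations $L',L''$ is either general for $\tau$, in the sense of \cite{GRT}, or not extremal. Then $L'$ and $L''$ are linked, and $\cM_{L'}$ and $\cM_{L''}$ are related by finitely many Thaddeus-flips through moduli spaces $\cM_\sigma$ of bounded parameters.
\end{theorem*}

Both statements are special cases of Theorem~\ref{thm:main}. Every extremal polarisation is an exception for some $\tau$.

\begin{theorem*}[Obstruction, Theorem~\ref{thm:obstruction}]
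Suppose that a semidefinite form vanishes at $L'$ but not at $L''$. Then there is a type $\tau$ of rank two for which $L'$ and $L''$ are not linked. For this $\tau$ no chain of diagrams \eqref{eq:flip}, Thaddeus-flips or not, connects $\cM_{L'}$ to $\cM_{L''}$.
\end{theorem*}

Thus a polarisation is linked to the general ones for every $\tau$ if and only if it is not extremal (Corollary~\ref{cor:criterion}). On $\PP^2\times\PP^{d-2}$ with $d\ge4$, the last theorem applies to any two non-proportional polarisations. So the conjecture is false in each dimension $d\ge4$. Example~\ref{ex:explicit} gives a counterexample on $\PP^2\times\PP^2$ that can be checked by hand.

\subsection*{Method}
A parameter is recorded by the polynomial $\sum_j\sigma_je^{kL_j+B_j}$, whose coefficients lie in the ring generated by divisor classes. We join two such polynomials by a straight line, but let the coordinate on this line run through the ordered field $\R(k)$. Over this field each comparison of Hilbert polynomials is a single linear inequality, so semi-continuity holds at every wall. It remains to represent the points on the walls by stability parameters whose constant term can be moved freely. Proposition~\ref{prop:realise} does this, provided certain leading terms lie in the interior of the cones spanned by powers of ample classes. Semidefinite forms are the supporting hyperplanes of these cones.

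\subsection*{Comparison with other work}
Crossing a wall by twisting goes back to Matsuki--Wentworth \cite{MW} and Ellingsrud--G\"ottsche \cite{EG}. Schmitt \cite{Sch} treated rational walls in higher dimension. That $\cM_{L'}$ and $\cM_{L''}$ are always related by Thaddeus-flips was proved in \cite{GRTquiver} for threefolds and in \cite{GRTmaster} in any dimension; see \cite{PRT} for two-dimensional pure sheaves. These results do not identify the intermediate quotients as moduli spaces of sheaves, a problem left open in the introduction of \cite{GRTmaster}. Our use of $\R(k)$ replaces the iterated ``zooming'' of \cite{GRT} and its Riemann--Roch computations. The idea of varying the coefficients of a Hilbert polynomial independently appears in the work of M\'egy, Pavel and Toma \cite{MPT}. All the Geometric Invariant Theory and boundedness that we need is quoted from Greb, Ross and Toma.

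Two questions are not addressed here. For parameters involving several polarisations, Theorem~\ref{thm:main} has a boundedness hypothesis. It is automatic if $d\le3$, or if the rank or the Picard number is at most two, and we do not prove it in general. Also, the obstruction concerns the spaces $\cM_\sigma$ defined above. It does not exclude flips through moduli spaces for a wider class of stability conditions.

\part{Stability Parameters as Polynomials}

\section{Twisted multi-Gieseker-stability}

\subsection{Notation}
As in \cite{GRT}, the topological type of a sheaf is its homological Todd class modulo algebraic equivalence. It is determined by the class of the sheaf in the Grothendieck group $K(X)$. Saturated subsheaves are always understood to be non-zero and proper. It suffices to test (semi)stability on them, because passing from a non-saturated subsheaf to its saturation strictly increases $p^\sigma$.

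Write $N^i=N^i(X)_\R$ for the space of numerical classes of codimension $i$, and denote a line bundle and its class in $N^1$ by the same letter. Let $R=\bigoplus_iR^i$ be the subalgebra of $\bigoplus_iN^i$ generated by $N^1$. Put $\langle\delta,\xi\rangle=\int_X\delta\cdot\xi$. For torsion-free $0\ne F\subset E$ set
\[
\delta(F,E)=\Bigl(\frac{\ch F}{\rk F}-\frac{\ch E}{\rk E}\Bigr)\Todd(X).
\]
This is a rational class, with components $\delta_i(F,E)\in N^i$ and $\delta_0(F,E)=0$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
p^\sigma_F-p^\sigma_E=\langle\delta(F,E),\Phi^\sigma\rangle,\qquad\text{where}\quad\Phi^\sigma(k)=\sum\nolimits_j\sigma_je^{kL_j+B_j}.
\end{equation}
The polynomial $\Phi^\sigma$ lies in the finite-dimensional space
\[
V=\Bigl\{\Psi=\sum_{a=0}^d\Psi_ak^a\ \Big|\ \Psi_a\in\bigoplus_{i\ge a}R^i\Bigr\}=\bigoplus_{i=0}^dR^i\otimes\R[k]_{\le i}.
\]

\begin{definition}
The \emph{symbol} of $\Psi\in V$ is $(\alpha_0,\dots,\alpha_d)$, where $\alpha_a$ is the component of $\Psi_a$ in $R^a$. The \emph{curve class} of $\Psi$ is $\alpha_{d-1}$. We write $\gamma_\sigma$ for the curve class of $\Phi^\sigma$.
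\end{definition}

The symbol of $\Phi^\sigma$ is given by $\alpha_a=\sum_j\sigma_jL_j^a/a!$. If $\Psi$ has curve class $\gamma$, and $\mu_\gamma(E)=c_1(E)\cdot\gamma/\rk E$ denotes the slope, then
\begin{equation}\label{eq:slope}
\langle\delta(F,E),\Psi\rangle=\bigl(\mu_\gamma(F)-\mu_\gamma(E)\bigr)k^{d-1}+O(k^{d-2}).
\end{equation}
In particular, $\sigma$-semistable sheaves are slope semistable for $\gamma_\sigma$.

By the \emph{cone generated} by a set we mean the set of its non-empty finite linear combinations with positive real coefficients. Let $C^a\subset R^a$ be the cone generated by the $a$-th powers of very ample line bundles. It does not contain $0$. The very ample classes are Zariski dense in $N^1$, so $C^a$ spans $R^a$.

\begin{definition}
We say that $\Psi\in V$ has \emph{interior symbol} if, for $a=0,\dots,d$, the class $\alpha_a$ lies in the interior $\Int C^a$ of $C^a$ in $R^a$.
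\end{definition}

The set $\Pos(X)$ of $(d-1)$-st powers of real ample classes is connected, and it is open in $N^{d-1}$ by the Hodge index theorem \cite[Prop.~2.1]{GRTsurvey}. Powers of rational ample classes are dense in it, so $\Pos(X)\subset\Int C^{d-1}$. Hence $C^{d-1}$ is open in $R^{d-1}=N^{d-1}$. The cones $C^0$, $C^1$ and $C^d$ are clearly open too.

\subsection{Results of Greb, Ross and Toma}
For a bounded parameter $\sigma$ there is a projective moduli space $\cM_\sigma$ corepresenting the functor of flat families of $\sigma$-semistable sheaves of type $\tau$ \cite{GRTquiver}, \cite[Section~1]{GRT}. In particular $\sigma\equiv\tilde\sigma$ implies $\cM_\sigma=\cM_{\tilde\sigma}$. We call a segment \emph{rational} if the weights at its endpoints are rational.

\begin{theorem}[Flips along uniform segments, {\cite[Thm.~2.6]{GRT}}]\label{thm:flips}
Let $\sigma(\cdot)$ be a rational bounded uniform stability segment, and let $t',t''\in(0,1)\cap\Q$. Then $\cM_{\sigma(t')}$ and $\cM_{\sigma(t'')}$ are related by finitely many Thaddeus-flips through spaces of the form $\cM_{\sigma(t)}$.
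\end{theorem}

For $K\subset C^{d-1}$ let $\mathcal S(K)$ be the set of torsion-free sheaves of type $\tau$ that are slope semistable for some class in $K$.

\begin{theorem}[Boundedness, {\cite[Thms.~2.2 and 2.5]{GRTsurvey}}, {\cite[Thm.~6.8, Cor.~6.12]{GRTquiver}}]\label{thm:bounded}
The set $\mathcal S(K)$ is bounded in each of the following cases.
\begin{enumerate}
\item $K$ is a compact subset of $\Pos(X)$.
\item $K$ is the convex hull of the $(d-1)$-st powers of finitely many ample line bundles, and either $d\le3$, or $\tau$ has rank at most two, or $X$ has Picard number at most two.
\end{enumerate}
\end{theorem}

Let $\cB_\tau$ be the open cone of those $\gamma\in C^{d-1}$ that have a neighbourhood $K$ with $\mathcal S(K)$ bounded. Since $C^{d-1}$ is open, each of its points is interior to a cone generated by finitely many classes $A_i^{d-1}$ with $A_i$ ample line bundles. So Theorem~\ref{thm:bounded} gives
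\begin{equation}\label{eq:B}
\Pos(X)\subset\cB_\tau\ \text{ always},\qquad\cB_\tau=C^{d-1}\ \text{ in the three cases listed in (2)}.
\end{equation}

\subsection{Sign vectors}
For an open convex cone $\Gamma\subset C^{d-1}$, let $\Delta(\Gamma)$ be the set of classes $\delta(F,E)$ such that $E\in\mathcal S(\Gamma)$, the subsheaf $F\subset E$ is saturated, and $\mu_\gamma(F)\ge\mu_\gamma(E)$ for some $\gamma\in\Gamma$. We call $\Gamma$ \emph{small} if $\mathcal S(\Gamma)$ is bounded and $\Delta(\Gamma)$ is finite.

The \emph{sign} of a rational function of $k$ is the sign of its values for $k\gg0$. If $\Psi$ is an $R$-valued rational function of $k$, its \emph{sign vector} $s_\Psi$ assigns to a class $\delta$ the sign of $\langle\delta,\Psi\rangle$. The next lemma is the usual finiteness of walls; compare \cite[Lemmas~3.1 and 4.2]{GRT}.

\begin{lemma}\label{lem:small}
Every point of $\cB_\tau$ lies in a small cone. If $\Gamma$ is small, $\gamma_\sigma,\gamma_{\tilde\sigma}\in\Gamma$, and the sign vectors of $\Phi^\sigma$ and $\Phi^{\tilde\sigma}$ agree on $\Delta(\Gamma)$, then $\sigma\equiv\tilde\sigma$.
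\end{lemma}

\begin{proof}
Choose $\Gamma$ around the given point so that $\mathcal S(\Gamma)$ is bounded and $\Gamma$ lies in a cone generated by finitely many $A_i^{d-1}$. Each $F\subset E$ in the definition of $\Delta(\Gamma)$ then has slope at least that of $E$ with respect to some $A_i$. By Grothendieck's lemma \cite[Lemma~1.7.9]{HL} these $F$ form a bounded family, so $\Delta(\Gamma)$ is finite.

For the second claim let $E$ be $\sigma$-(semi)stable of type $\tau$, so that $E\in\mathcal S(\Gamma)$. Let $F\subset E$ be saturated. If $\delta(F,E)\in\Delta(\Gamma)$, then $p_F^{\tilde\sigma}\,(\le)\,p_E^{\tilde\sigma}$ by hypothesis. Otherwise $p_F^{\tilde\sigma}<p_E^{\tilde\sigma}$ by \eqref{eq:slope}. Thus $E$ is $\tilde\sigma$-(semi)stable, and the converse follows by symmetry.
\end{proof}

\section{Realising polynomials by stability parameters}

Let $\cP\subset V$ be the cone generated by the polynomials $e^{kL+B}$, with $L$ very ample and $B$ any line bundle. Every point of $\cP$ is of the form $\Phi^\sigma$.

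Let $T$ be the group of linear automorphisms of $\R[k]_{\le d}$ that preserve the degree and the sign of every polynomial. These are the triangular automorphisms with positive diagonal. The group $T$ acts on $V$. This action preserves sign vectors, and multiplies each entry of the symbol by a positive number.

\begin{proposition}[Realisation]\label{prop:realise}
If $\Psi\in V$ has interior symbol, then there is a $g\in T$ such that $g\Psi$ lies in the interior of $\cP$ in $V$.
\end{proposition}

\begin{proof}
Put $V^0=\bigoplus_aR^ak^a\subset V$, and regard the symbol of $\Psi$ as the element $\alpha=\sum_a\alpha_ak^a$ of $V^0$. Let $\cP^0\subset V^0$ be the cone generated by the $e^{kL}$ with $L$ very ample. A linear form on $V^0$ that vanishes on $\cP^0$ gives a polynomial in $L$ that vanishes on a Zariski dense set. All homogeneous parts of this polynomial are then zero, so $\cP^0$ spans $V^0$.

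\smallskip
\emph{Step 1: the orbit $T\alpha$ meets the interior of $\cP^0$ in $V^0$.}
The projection $\pi_b\colon V^0\to R^b$ maps $\cP^0$ onto $C^b$. By convexity it maps $\Int\cP^0$ onto $\Int C^b$. As $\alpha_b\neq0$, we can choose a linear section $\iota_b$ of $\pi_b$ with $\iota_b(\alpha_b)\in\Int\cP^0$. For a positive integer $\lambda$ and $\beta=\sum_b\beta_bk^b\in V^0$ define
\[
\Theta(k)=\sum_{b=0}^d\lambda^{-b^2}\,\iota_b(\beta_b)(\lambda^{2b}k)\in V^0 .
\]
The substitution $k\mapsto\lambda^{2b}k$ is an automorphism of $V^0$ that maps $\cP^0$ into itself. Hence $\Theta\in\Int\cP^0$ for all $\beta$ in a neighbourhood of $\alpha$ that does not depend on $\lambda$. The coefficient of $k^a$ in $\Theta$ is
\[
\lambda^{a^2}\Bigl(\beta_a+\sum_{b\ne a}\lambda^{-(a-b)^2}\pi_a\iota_b(\beta_b)\Bigr).
\]
The expressions in brackets define a linear endomorphism of $V^0$ that tends to the identity as $\lambda\to\infty$. For large $\lambda$ we can therefore choose $\beta$ in this neighbourhood so that they equal $\alpha_a$ for all $a$. Then $\Theta=\sum_a\lambda^{a^2}\alpha_ak^a$ lies in $T\alpha\cap\Int\cP^0$.

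\smallskip
\emph{Step 2: the orbit $T\alpha$ meets the interior of $\cP$ in $V$.}
Consider the linear map
\[
(V^0)^{d+1}\to V,\qquad(\Theta_0,\dots,\Theta_d)\mapsto\sum_{y=0}^d\Theta_y(k+y).
\]
For each $i\le d$ the polynomials $(k+y)^i$, $0\le y\le d$, span $\R[k]_{\le i}$. So the map is surjective, and hence open. It sends $(\cP^0)^{d+1}$ into $\cP$, since $e^{(k+y)L}=e^{kL+yL}$. With $\Theta$ as in Step 1, it follows that $\sum_y\Theta(k+y)\in\Int\cP$. The operator $q(k)\mapsto\sum_yq(k+y)$ belongs to $T$. Thus $h\alpha\in\Int\cP$ for some $h\in T$.

\smallskip
\emph{Step 3: passing from $\alpha$ to $\Psi$.}
For a positive integer $m$ let $S_m$ be the automorphism of $V$ that multiplies $R^ik^a$ by $m^{i-a}$. It sends $e^{kL+B}$ to $e^{kL+mB}$, so it maps $\Int\cP$ into itself. It is the product of the substitution $k\mapsto k/m$, which lies in $T$, and of multiplication by $m^i$ on each $R^i$, which commutes with $T$. Hence $S_m$ normalises $T$.

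As $m\to\infty$ we have $S_m^{-1}\Psi\to\alpha$. So $hS_m^{-1}\Psi\in\Int\cP$ for large $m$, and we may take $g=S_mhS_m^{-1}$.
\end{proof}

\part{Construction of Uniform Stability Segments}

\section{The existence theorem}

For a given $\tau$, the only semidefinite forms that matter are those built from equations of walls.

\begin{definition}\label{def:extremal}
Let $f$ be a semidefinite form of degree $a$. A parameter $\sigma$ is \emph{$f$-null} if $f(L_j)=0$ whenever $\sigma_j>0$. It is \emph{extremal} if it is $f$-null for some $f$. It is \emph{$\tau$-extremal} if moreover $f$ can be chosen as a real linear combination of functions
\[
H\mapsto\delta_{d-a}(F,E)\cdot H^a,
\]
where $E$ has type $\tau$ and is slope semistable for $\gamma_\sigma$, the subsheaf $F\subset E$ is saturated, and $\deg(p^\sigma_F-p^\sigma_E)<a$. Here the zero polynomial has degree $-\infty$.
\end{definition}

\begin{theorem}[Existence of chains of uniform segments]\label{thm:main}
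Let $X$ be a smooth projective variety of dimension $d\ge2$. Let $\sigma',\sigma''$ be stability parameters that are not $\tau$-extremal and whose curve classes lie in the same connected component of $\cB_\tau$. Then $\sigma'$ and $\sigma''$ are linked, and $\cM_{\sigma'}$ and $\cM_{\sigma''}$ are related by finitely many Thaddeus-flips through moduli spaces $\cM_\sigma$ of bounded parameters.
\end{theorem}

The proof occupies Section~\ref{sec:proof}. We first draw the consequences stated in the introduction.

\begin{lemma}\label{lem:critical}
If a semidefinite form $f(H)=\eta\cdot H^a$ vanishes at an ample class $L$, then $2\le a\le d-2$, and $\eta\cdot L^{a-1}\cdot B=0$ for all $B\in N^1$.
\end{lemma}

\begin{proof}
A non-zero form of degree $0$ or $d$ has no zero in the ample cone. As $L$ is a local minimum of $f$, the derivative $B\mapsto a\,\eta\cdot L^{a-1}\cdot B$ vanishes. For $a=1$ this would give $f=0$. For $a=d-1$ it would give $\eta=0$, by the Hodge index theorem.
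\end{proof}

\begin{corollary}[Dimension at most three]\label{cor:three}
If $d\le3$, the conclusion of Theorem~\ref{thm:main} holds for any two stability parameters.
\end{corollary}

\begin{proof}
No parameter is extremal, by Lemma~\ref{lem:critical}, and $\cB_\tau$ is the convex cone $C^{d-1}$ by \eqref{eq:B}.
\end{proof}

A polarisation $L$ is \emph{general} for $\tau$ if it lies on none of the walls attached in \cite[Defs.~3.2 and 4.1]{GRT} to some relatively compact neighbourhood of its ray. The rays of general polarisations are dense in the ample cone. All we need to know about the walls is the following. Let $E$ be of type $\tau$ and slope semistable for $L$, let $F\subset E$ be saturated of the same slope, and let $1\le a\le d-1$. If $L$ is general, then the function $H\mapsto\delta_{d-a}(F,E)\cdot H^a$ is either identically zero or non-zero at $L$.

\begin{corollary}[Polarisations in arbitrary dimension]\label{cor:general}
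The conclusion of Theorem~\ref{thm:main} holds for any two polarisations that are not $\tau$-extremal. This includes all polarisations that are general for $\tau$ and all that are not extremal.
\end{corollary}

\begin{proof}
The curve classes lie in the connected subset $\Pos(X)$ of $\cB_\tau$. For $\sigma=L$ the functions in Definition~\ref{def:extremal} vanish at $L$, and $a\le d-2$ forces $F$ and $E$ to have the same slope. If $L$ is general these functions are therefore zero, so $L$ is not $\tau$-extremal.
\end{proof}

\begin{remark}
If $\omega$ is a real ample class on a threefold, then $e^{k\omega}$ has interior symbol. By Proposition~\ref{prop:realise}, Gieseker-stability for $\omega$ is the stability defined by some parameter. So Corollary~\ref{cor:three} also connects the moduli spaces of any two real ample classes, as anticipated in the closing remark of \cite{GRT}.
\end{remark}

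\section{Proof of the existence theorem}\label{sec:proof}

\subsection{Strategy}
The proof rests on two statements. The first moves the endpoints to parameters with interior symbol, and the second joins such parameters within a small cone.

\begin{lemma}\label{lem:interior}
Suppose that $\sigma$ is not $\tau$-extremal and that $\gamma_\sigma\in\cB_\tau$. Then there is a parameter $\tilde\sigma\equiv\sigma$ such that $\Phi^{\tilde\sigma}$ has interior symbol and $\gamma_{\tilde\sigma}$ is a positive multiple of $\gamma_\sigma$.
\end{lemma}

\begin{proposition}\label{prop:local}
Let $\Gamma$ be a small cone. Suppose that $\Phi^{\sigma'}$ and $\Phi^{\sigma''}$ have interior symbol and curve class in $\Gamma$. Then there are rational bounded uniform stability segments $\sigma^0(\cdot),\dots,\sigma^N(\cdot)$, with $N\ge1$, such that
\[
\sigma'\equiv\sigma^0(\tfrac12),\qquad\sigma^i(1)\equiv\sigma^{i+1}(0)\quad(0\le i<N),\qquad\sigma^N(\tfrac12)\equiv\sigma''.
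\]
Moreover, for each $i$ the equivalence class of $\sigma^i(t)$ is constant on $[0,\frac12)$ and on $(\frac12,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:interior} we may assume that $\Phi^{\sigma'}$ and $\Phi^{\sigma''}$ have interior symbol. By Lemma~\ref{lem:small} and connectedness, there is a finite sequence of small cones in which the first contains $\gamma_{\sigma'}$, the last contains $\gamma_{\sigma''}$, and consecutive cones meet. In each of these intersections choose a class and complete it to an interior symbol. Proposition~\ref{prop:realise} gives a parameter with interior symbol whose curve class lies in that intersection. This reduces us to the situation of Proposition~\ref{prop:local}.

There, the second half of $\sigma^0(\cdot)$, the segments $\sigma^1(\cdot),\dots,\sigma^{N-1}(\cdot)$ and the first half of $\sigma^N(\cdot)$ link $\sigma'$ to $\sigma''$. Since $\sigma^i(0)\equiv\sigma^i(\frac14)$ and $\sigma^i(1)\equiv\sigma^i(\frac34)$, the flips are provided by Theorem~\ref{thm:flips} with $t',t''\in\{\frac14,\frac12,\frac34\}$.
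\end{proof}

\subsection{Moving the endpoints}

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
Let $\Delta_0$ be the set of classes $\delta(F,E)$ with $E$ of type $\tau$ and slope semistable for $\gamma_\sigma$, and with $F\subset E$ saturated of the same slope. It is finite by Lemma~\ref{lem:small}. By \eqref{eq:slope}, a parameter whose curve class is a positive multiple of $\gamma_\sigma$ is determined up to $\equiv$ by its sign vector on $\Delta_0$.

Let $(\alpha_a)$ be the symbol of $\Phi^\sigma$. Let $\Lambda_a\subset(R^a)^*$ be spanned by the forms $\langle\delta,\cdot\rangle$ with $\delta\in\Delta_0$ and $\deg\langle\delta,\Phi^\sigma\rangle<a$. We claim that for each $a$ there is a $\beta_a\in\Lambda_a^\perp$ with $\alpha_a+\beta_a\in\Int C^a$. If $\alpha_a\in\Int C^a$ we take $\beta_a=0$; in particular $\beta_{d-1}=0$.

Suppose that the claim fails for some $a$. Then the affine space $\alpha_a+\Lambda_a^\perp$ misses the open convex set $\Int C^a$. By the separation theorem there is a non-zero $\varphi\in\Lambda_a$ with $\varphi\ge\varphi(\alpha_a)$ on $C^a$. Applying this to the positive multiples of $\alpha_a\in C^a$ gives $\varphi(\alpha_a)=0$. Hence $f(H)=\varphi(H^a)$ is a semidefinite form with $\sum_j\sigma_jf(L_j)=0$. So $\sigma$ is $\tau$-extremal, a contradiction.

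Now put $\Psi=\Phi^\sigma+\epsilon\sum_a\beta_ak^a$ with $0<\epsilon\le1$. By convexity $\Psi$ has interior symbol, and its curve class is $\gamma_\sigma$. For $\delta\in\Delta_0$ we have $\langle\delta,\beta_a\rangle=0$ whenever $a>\deg\langle\delta,\Phi^\sigma\rangle$. So for small $\epsilon$ the sign vectors of $\Psi$ and $\Phi^\sigma$ agree on $\Delta_0$. By Proposition~\ref{prop:realise} there are $g\in T$ and a parameter $\tilde\sigma$ with $\Phi^{\tilde\sigma}=g\Psi$, and this $\tilde\sigma$ has the required properties.
\end{proof}

\subsection{Crossing the walls}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Write $\Phi'=\Phi^{\sigma'}$ and $\Phi''=\Phi^{\sigma''}$. All sign vectors are restricted to the finite set $\Delta=\Delta(\Gamma)$. For sign vectors $s,s'$ let $s*s'$ be the vector that agrees with $s$ where $s\ne0$, and with $s'$ elsewhere.

Every $\Psi\in V$ is a limit of rational points of $V$ with the same sign vector. Indeed, the classes $\delta\in\Delta$ are rational, so we may approximate $\Psi$ inside the rational subspace cut out by those coefficients of the polynomials $\langle\delta,\cdot\rangle$ that vanish at $\Psi$. The same holds with $R$ in place of $V$. Evaluating $\Phi''-\Phi'$ at a large number and approximating, we find a rational $\xi\in R$ with $s_\xi=s_{\Phi''-\Phi'}$.

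\smallskip
\emph{Step 1: the walls.}
Order the field $\R(k)$ by the sign for $k\gg0$. For $r\in\R(k)$ with $0\le r\le1$ put
\[
\Phi_r=\Phi'+r(\Phi''-\Phi')\in R\otimes\R(k).
\]
For each $\delta\in\Delta$ the function $r\mapsto\langle\delta,\Phi_r\rangle$ is affine-linear over $\R(k)$. So it vanishes identically or has at most one zero. Let $0=r_0<r_1<\dots<r_N=1$ consist of $0$, $1$ and the isolated zeros between them. Let $s_i$ be the sign vector of $\Phi_{r_i}$.

Take $r_i<r<r_{i+1}$. If $\langle\delta,\Phi_{r_i}\rangle\ne0$, then $\langle\delta,\Phi_r\rangle$ has the same sign. Otherwise $\langle\delta,\Phi_r\rangle=(r-r_i)\langle\delta,\Phi''-\Phi'\rangle$. Thus $\Phi_r$ has sign vector $s_i*s_\xi$. The same argument at $r_{i+1}$ gives
\begin{equation}\label{eq:match}
s_i*s_\xi=s_{i+1}*s_{-\xi}\qquad(0\le i<N).
\end{equation}

\smallskip
\emph{Step 2: each $s_i$ is the sign vector of a rational point of $\Int\cP$ with curve class in $\Gamma$.}
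As $0\le r_i\le1$, the expansion of $r_i$ at infinity has the form $c_0+c_1k^{-1}+c_2k^{-2}+\cdots$ with $c_0\in[0,1]$. Write $\Phi_{r_i}=\Psi+\rho$, where $\Psi$ is a polynomial and $\rho(k)\to0$ as $k\to\infty$. The coefficient of $k^a$ in $\Psi$ is
\[
\Psi_a=(1-c_0)\Phi'_a+c_0\Phi''_a+\sum_{l=1}^{d-a}c_l\,(\Phi''_{a+l}-\Phi'_{a+l}).
\]
The last sum has components only in codimension greater than $a$. Hence $\Psi\in V$, and its symbol is a convex combination of the symbols of $\Phi'$ and $\Phi''$. So $\Psi$ has interior symbol and curve class in $\Gamma$.

We have $s_i=s_\Psi*s_\rho$. For a large real number $n$, the class $\rho(n)\in R$ is close to $0$ and has sign vector $s_\rho$. Therefore $\Psi+\rho(n)\in V$ has sign vector $s_i$, and it still has interior symbol and curve class in $\Gamma$. Apply Proposition~\ref{prop:realise} to it, and then pass to a nearby rational point with the same sign vector. We obtain a rational $\Theta^i\in\Int\cP$ with sign vector $s_i$ and curve class in $\Gamma$. After scaling, the coefficient of $k^d$ in $\Theta^i$ has degree $1/d!$.

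\smallskip
\emph{Step 3: the segments.}
Choose a rational $\epsilon>0$ so small that, for all $i$, we have $\Theta^i\pm\epsilon\xi\in\cP$, and $\Theta^i\pm u\xi$ has sign vector $s_i*s_{\pm\xi}$ for $0<u\le\epsilon$. The generators $e^{kL+B}$ of $\cP$ are rational. So the two rational points $\Theta^i\pm\epsilon\xi$ are combinations of one finite list of generators with non-negative rational weights. Interpolating these weights linearly gives a rational stability segment $\sigma^i(\cdot)$ with
\[
\Phi^{\sigma^i(t)}=\Theta^i+(2t-1)\epsilon\xi .
\]
It is uniform because $\xi$ does not depend on $k$. Its curve class is constant and lies in $\Gamma$, so it is bounded. Its sign vector is $s_i*s_{-\xi}$ for $t<\frac12$, is $s_i$ for $t=\frac12$, and is $s_i*s_\xi$ for $t>\frac12$. Since $s_0=s_{\Phi'}$ and $s_N=s_{\Phi''}$, all the asserted equivalences follow from \eqref{eq:match} and Lemma~\ref{lem:small}.
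\end{proof}

\part{Obstructions}

\section{Extremal parameters}

\begin{theorem}[Obstruction]\label{thm:obstruction}
Let $f$ be a semidefinite form on $X$ that vanishes at some ample line bundle. Then there is a topological type $\tau$ of rank two with the following properties. Whenever $\sigma$ is $f$-null and $\tilde\sigma$ is not,
\begin{enumerate}
\item some $\sigma$-stable sheaf of type $\tau$ is not $\tilde\sigma$-semistable, and some $\tilde\sigma$-stable sheaf of type $\tau$ is not $\sigma$-semistable;
\item $\sigma$ and $\tilde\sigma$ are not linked.
\end{enumerate}
\end{theorem}

By (1), if one of the three parameters in a diagram \eqref{eq:flip} is $f$-null, then all of them are. So no chain of such diagrams leads from $\cM_\sigma$ to $\cM_{\tilde\sigma}$.

For the proof we construct sheaves whose stability is decided by one subsheaf, with prescribed leading terms of $\delta$.

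\begin{proposition}[Test sheaves]\label{prop:test}
Let $2\le c\le d-2$. Suppose we are given finitely many non-zero cycles $\eta_i$ of codimension $c$ with integer coefficients, and signs $\epsilon_i\in\{\pm1\}$. Then there are torsion-free sheaves $E_i$ of rank two, all with the same class in $K(X)$, and saturated subsheaves $F_i\subset E_i$, such that the following hold.
\begin{enumerate}
\item $\delta(F_i,E_i)=\eta_i+\zeta_i+(\text{terms of codimension}\ge c+2)$, where $\zeta_i\in N^{c+1}$ and $\epsilon_i\,\zeta_i\cdot H^{d-c-1}>0$ for all ample $H$.
\item Every saturated subsheaf $F\ne F_i$ of $E_i$ satisfies $p_F^\sigma<p_{E_i}^\sigma$ for every parameter $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Write $f(H)=\eta\cdot H^a$ and $c=d-a$. By Lemma~\ref{lem:critical} we have $2\le c\le d-2$, and $\eta$ lies in the subspace
\[
W=\{\theta\in N^c\mid\theta\cdot L^{a-1}\cdot B=0\text{ for all line bundles $L,B$ with $L$ ample and }f(L)=0\}.
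\]
This subspace is defined over $\Q$. So we can write $\eta=\sum_{i=1}^mb_i\eta_i$ with real $b_i>0$ and with non-zero classes $\eta_i\in W$ of integral cycles. Put $\eta_{-i}=-\eta_i$, $\epsilon_i=-1$ and $\epsilon_{-i}=1$ for $i=1,\dots,m$. Apply Proposition~\ref{prop:test} to these $2m$ cycles, and let $\tau$ be the common type of the sheaves $E_{\pm i}$.

For any parameter $\sigma$ and any index $i$, the sheaf $E_i$ is $\sigma$-(semi)stable if and only if $p^\sigma_{F_i}\,(\le)\,p^\sigma_{E_i}$. By \eqref{eq:RR},
\begin{equation}\label{eq:twoterms}
p^\sigma_{F_i}-p^\sigma_{E_i}=\frac{k^a}{a!}\sum_j\sigma_j\,\eta_iL_j^a+\frac{k^{a-1}}{(a-1)!}\sum_j\sigma_j\bigl(\eta_iL_j^{a-1}B_j+\zeta_iL_j^{a-1}\bigr)+O(k^{a-2}).
\end{equation}

If $\sigma$ is $f$-null, the displayed terms involving $\eta_i$ vanish because $\eta_i\in W$. So \eqref{eq:twoterms} has sign $\epsilon_i$. Thus for every $i>0$ the sheaf $E_i$ is $\sigma$-stable and $E_{-i}$ is not $\sigma$-semistable.

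If $\sigma$ is not $f$-null, then
\begin{equation}\label{eq:mass}
\sum_{i=1}^mb_i\sum_j\sigma_j\,\eta_iL_j^a=\sum_j\sigma_jf(L_j)
\end{equation}
is positive. So for some $i>0$ the coefficient of $k^a$ in \eqref{eq:twoterms} is positive. For this $i$, the sheaf $E_i$ is not $\sigma$-semistable and $E_{-i}$ is $\sigma$-stable. This proves (1).

In particular, being $f$-null is invariant under $\equiv$. Along a uniform segment the coefficient of $k^a$ in \eqref{eq:twoterms} is constant, since $a\ge1$. So \eqref{eq:mass} is constant as well, and one endpoint is $f$-null if and only if the other is. This proves (2).
\end{proof}

\subsection{Construction of the test sheaves}
Let $K^e\subset K(X)$ be the subgroup generated by sheaves supported in codimension at least $e$. Modulo $K^{e+1}$, the class of such a sheaf is $\sum_Zm_Z[\cO_Z]$, where $Z$ runs over the integral subvarieties of codimension $e$ and $m_Z$ is the length at the generic point of $Z$. Its Chern character is $\sum_Zm_Z[Z]$ plus terms of higher codimension \cite[Examples~15.1.5 and 15.2.16]{Ful}.

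\begin{lemma}[Equalising classes]\label{lem:equalise}
Let $E_1,\dots,E_n$ be non-zero torsion-free sheaves whose classes agree modulo $K^e$, where $e\ge1$. Then there are subsheaves $E_i'\subset E_i$, all with the same class in $K(X)$, such that $E_i/E_i'$ is supported in codimension at least $e$.
\end{lemma}

\begin{proof}
We use descending induction on $e$, the case $e>d$ being trivial. Write $[E_i]-[E_1]=\sum_Zm_{iZ}[\cO_Z]$ modulo $K^{e+1}$, with $Z$ in a fixed finite set of integral subvarieties of codimension $e$. Choose an integer $M$ with $m_{iZ}+M\ge0$ for all $i$ and $Z$.

Any non-zero torsion-free sheaf has a non-zero fibre at the generic point of $Z$. A non-zero linear form on this fibre defines a quotient of rank one on $Z$. Passing to the kernel subtracts $[\cO_Z]$ modulo $K^{e+1}$. Starting from $E_i$, do this $m_{iZ}+M$ times for each $Z$. The classes of the resulting sheaves agree modulo $K^{e+1}$, and the inductive hypothesis applies.
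\end{proof}

We work with subsheaves $E\subset\cO_X^2$ whose quotient is supported in codimension at least two. For a line $\ell\subset\C^2$ put $E_\ell=E\cap(\ell\otimes\cO_X)$, which is saturated in $E$. Let $\ell_0=\C\cdot(1,0)$. If $E'\subset E$, then $E_\ell/E'_\ell$ embeds in $E/E'$. So if $E/E'$ is supported in codimension at least $e$, then $\delta(E'_\ell,E')$ and $\delta(E_\ell,E)$ agree in codimension less than $e$.

\begin{lemma}\label{lem:lines}
For such an $E$, every saturated subsheaf $F$ that is not of the form $E_\ell$ satisfies $p_F^\sigma<p_E^\sigma$ for every $\sigma$.
\end{lemma}

\begin{proof}
The saturation $\tilde F$ of $F$ in $\cO_X^2$ is reflexive of rank one, hence invertible, and $F=E\cap\tilde F$. As $\tilde F$ has a non-zero map to $\cO_X$, it is isomorphic to $\cO_X(-D)$ with $D$ effective. If $D=0$ then $F$ is some $E_\ell$. Otherwise $c_1(F)=-D$ has negative degree on $\gamma_\sigma$ while $c_1(E)=0$, and \eqref{eq:slope} applies.
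\end{proof}

\begin{lemma}[Modification along a subvariety]\label{lem:modify}
Let $Z\subset X$ be an integral subvariety of codimension $e$, with $2\le e\le d-1$, such that $E=\cO_X^2$ at the generic point $z$ of $Z$. Let $u,n$ be integers with $|u|\le n$. Then there is a subsheaf $E'\subset E$ such that $E/E'$ is supported on $Z$ and has length $2n$ at $z$, and such that, modulo terms of codimension greater than $e$,
\[
\delta(E'_\ell,E')-\delta(E_\ell,E)=\begin{cases}u\,[Z]&\text{if }\ell=\ell_0,\\-|u|\,[Z]&\text{if }\ell\ne\ell_0.\end{cases}
\]
\end{lemma}

\begin{proof}
Choose ideals $J'\subset J$ of $\cO_{X,z}$ of colengths $n+|u|$ and $n-|u|$ respectively. As $\dim Z\ge1$, there is a $\phi\in\cO_{X,z}$ whose restriction to $Z$ is not constant. Put $v=(1,0)$ if $u\ge0$ and $v=(1,\phi)$ if $u<0$, and put $v'=(0,1)$. Let $E'$ consist of the sections of $E$ whose germ at $z$ lies in $Jv\oplus J'v'$. Then $E/E'$ is supported on $Z$ and has length $2n$ at $z$.

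If $u\ge0$ and $\ell=\ell_0$, then $E_\ell/E'_\ell$ has length $n-u$ at $z$. In all other cases a generator $w$ of $\ell$ has the form $xv+yv'$ with $y$ a unit of $\cO_{X,z}$. Then $hw\in Jv\oplus J'v'$ if and only if $h\in J'$, so the length is $n+|u|$. The coefficient of $[Z]$ in the change of $\delta$ is $n$ minus this length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Write $\eta_i=\sum_\nu u_{i\nu}Z_\nu$ with finitely many distinct integral subvarieties $Z_\nu$, and choose $n\ge\max|u_{i\nu}|$. Starting from $\cO_X^2$, apply Lemma~\ref{lem:modify} along each $Z_\nu$ with the integers $u_{i\nu},n$. The resulting sheaves all have class $2[\cO_X]-2n\sum_\nu[\cO_{Z_\nu}]$ modulo $K^{c+1}$. By Lemma~\ref{lem:equalise} with $e=c+1$ we obtain subsheaves $G_i\subset\cO_X^2$ that have the same class in $K(X)$. They satisfy
\begin{equation}\label{eq:G}
\delta((G_i)_{\ell_0},G_i)=\eta_i+\theta_i+\cdots,\qquad\delta((G_i)_\ell,G_i)=-\sum\nolimits_\nu|u_{i\nu}|[Z_\nu]+\cdots\quad(\ell\ne\ell_0),
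\end{equation}
where $\theta_i\in N^{c+1}$ and the dots denote terms of higher codimension.

Let $A$ be very ample, and let $Y$ be the intersection of $c+1$ general members of $|A|$. Then $Y$ is integral of dimension $d-c-1\ge1$, and it is not contained in the support of any $\cO_X^2/G_i$. Every integral subvariety of codimension $c+1$ is a component of a complete intersection whose class is a multiple of $[Y]$. So there is a positive integer $M$ such that
\[
|\theta_i\cdot H^{d-c-1}|<M\,[Y]\cdot H^{d-c-1}\qquad\text{for all $i$ and all ample $H$.}
\]
Apply Lemma~\ref{lem:modify} to $G_i$ along $Y$, with $u=\epsilon_iM$ and $n=M$. The new classes agree modulo $K^{c+2}$. Let $E_i$ be the sheaves obtained from them by Lemma~\ref{lem:equalise} with $e=c+2$, and put $F_i=(E_i)_{\ell_0}$. Then (1) holds with $\zeta_i=\theta_i+\epsilon_iM[Y]$.

For $\ell\ne\ell_0$ the lowest term of $\delta((E_i)_\ell,E_i)$ is the one in \eqref{eq:G}, which is the negative of a non-zero effective cycle. So $p^\sigma_{(E_i)_\ell}<p^\sigma_{E_i}$ for every $\sigma$. Together with Lemma~\ref{lem:lines} this proves (2).
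\end{proof}

\section{Criteria and examples}

\begin{corollary}[The exceptional polarisations]\label{cor:criterion}
For a polarisation $L$ on $X$ the following are equivalent.
\begin{enumerate}
\item $L$ is not extremal.
\item For every $\tau$, the polarisation $L$ is linked to every polarisation that is general for $\tau$.
\end{enumerate}
Any two polarisations on $X$ are linked for every $\tau$ if and only if no semidefinite form on $X$ vanishes at an ample line bundle.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:general} shows that (1) implies (2), and gives the ``if'' part of the last statement. Conversely, let $f$ be a semidefinite form with $f(L)=0$, and take $\tau$ from Theorem~\ref{thm:obstruction}. By density, some polarisation $L''$ that is general for $\tau$ has $f(L'')>0$. It is not linked to $L$.
\end{proof}

For Picard number two, the full conjecture on $X$ is decided by three products of divisors.

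\begin{corollary}[Picard number two]\label{cor:picard}
Suppose that $N^1$ has a basis $H_1,H_2$.
\begin{enumerate}
\item If $H_1^2,H_1H_2,H_2^2$ are linearly dependent in $N^2$, then for every $\tau$ the conclusion of Theorem~\ref{thm:main} holds for any two stability parameters.
\item If they are independent, then any two non-proportional polarisations fail to be linked for some $\tau$ of rank two.
\end{enumerate}
In particular the conjecture holds on $\PP^1\times\PP^{d-1}$, and it fails on $\PP^2\times\PP^{d-2}$ for every $d\ge4$.
\end{corollary}

\begin{proof}
(1) By Corollary~\ref{cor:three} we may assume $d\ge4$. Let $L$ be ample. Multiplication by $L$ is injective on $N^1$ by the Hodge index theorem, and $\dim R^2\le2$. So $R^2=L\cdot N^1$, and by induction $R^a=L^{a-1}\cdot N^1$. By Lemma~\ref{lem:critical}, no semidefinite form vanishes at $L$. Now use Theorem~\ref{thm:main} and \eqref{eq:B}.

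(2) The pairing between $N^2$ and $N^{d-2}$ is perfect, so every quadratic form on $N^1$ can be written as $H\mapsto\eta\cdot H^2$. Apply Theorem~\ref{thm:obstruction} to the square of a linear form that vanishes at one polarisation but not at the other.
\end{proof}

The proof of (2) applies for any Picard number, as long as $\operatorname{Sym}^2N^1\to N^2$ is injective.

\begin{example}[An explicit counterexample]\label{ex:explicit}
Let $X=\PP^2\times\PP^2$. Let $Z=(\PP^2\times\{p\})\cup(\{q\}\times\PP^2)$, let $Q$ be a product of two lines, and let $C$ be a smooth rational curve of bidegree $(1,2)$. For general choices these three subschemes are disjoint. Define
\[
E=\ker\bigl(\cO_X^2\longrightarrow\cO_Z\oplus\cO_Q(1,0)\oplus\cO_C\bigr),
\]
where the three components are the second coordinate, the evaluation map of $H^0(\cO_Q(1,0))$, and the first coordinate.

For $\ell\ne\ell_0$ we have $E_\ell\subset\mathcal I_{Z\cup Q}$, so $E_\ell$ never destabilises. By Lemma~\ref{lem:lines} the stability of $E$ is decided by $F=E_{\ell_0}=\mathcal I_{Q\cup C}$. The Euler characteristics of $\cO(x,y)$ on $Z$, $Q$ and $C$ are $\binom{x+2}2+\binom{y+2}2-1$, $(x+1)(y+1)$ and $x+2y+1$. This gives
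\[
\chi(F(x,y))-\tfrac12\chi(E(x,y))=\tfrac14\bigl((x-y)^2-x-y\bigr).
\]
If all $L_j$ of positive weight are powers of $\cO(1,1)$, then $p_F^\sigma-p_E^\sigma$ has degree one and is negative, whatever the $B_j$ are. Otherwise it has degree two and is positive. So $E$ is stable in the first case and not semistable in the second. The polynomial is never constant, so its sign cannot change along a uniform segment. Hence $\cO(1,1)$ and $\cO(1,2)$ are not linked for the type of $E$.
\end{example}

\begin{example}[One segment is not enough]\label{ex:single}
On $X=\PP^1\times\PP^1$ we have $H^1(\cO(4,-2))\ne0$, so there is a non-split extension
\[
0\to\cO(2,-1)\to E'\to\cO(-2,1)\to0 .
\]
For $L'=\cO(5,2)$ the degree of $\cO(x,y)$ is $2x+5y$. An invertible subsheaf of $E'$ either lies in $\cO(2,-1)$ or maps onto a proper non-zero subsheaf of $\cO(-2,1)$. In both cases its degree is at most $-1$, so $E'$ is slope stable for $L'$. Exchanging the factors gives a bundle $E''\supset\cO(-1,2)$ of the same topological type that is slope stable for $L''=\cO(2,5)$.

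By \eqref{eq:slope}, the curve class $\gamma$ is constant along a uniform segment. If the endpoints were equivalent to $L'$ and $L''$, both $E'$ and $E''$ would be slope semistable for $\gamma$. Then $\cO(2,-1)\otimes\cO(-1,2)=\cO(1,1)$ would have non-positive degree on $\gamma$, which is impossible.
\end{example}

\end{document}
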